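\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introthm}{Theorem}
\newtheorem*{introlem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\unit}{\mathbf{1}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}

\title{Radical thick tensor ideals via compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The radical thick tensor ideals of a tensor extriangulated category, provided they form a set, correspond to the Thomason subsets of a spectral space. We give a short, self-contained proof of this theorem of Bennett-Tennenhaus, Goodbody, Letz and Shah, which extends Balmer's classification. An explicit formula yields ideals that are prime on a given finite set of objects. The existence of enough primes, quasi-compactness and the existence of generic points then all follow from one compactness lemma.
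\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Supports translate questions about subcategories into questions about subsets of a topological space. For an essentially small tensor triangulated category, Balmer showed that supports in the space of prime ideals classify the radical thick tensor ideals; see \cite[Theorem~4.10]{Bal05}. Bennett-Tennenhaus, Goodbody, Letz and Shah introduced tensor extriangulated categories and extended the classification to them in \cite[Section~6.5]{BGLS25}.

Two kinds of proof are in use. Balmer constructs primes as maximal ideals avoiding a multiplicative collection, and then establishes the topological properties of the spectrum one at a time. The proofs in \cite{BKS07,KP17,Kra23,BGLS25} pass through lattice theory and the dualities of Stone and Hochster; see \cite{Ste26} for a recent account.

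Here we give a proof that needs neither maximal ideals nor lattice theory, and that never forms the ideal generated by a collection of objects. Its algebraic part, in Section~\ref{sec:ideals}, is a finite construction. We call an ideal \emph{prime on} a set of objects $F$ if it satisfies the defining condition of a prime for all pairs of objects in $F$.

\begin{introlem}
Let $\cat{I}$ be a radical thick tensor ideal, $W \notin \cat{I}$ an object and $F$ a finite set of objects. Then $\cat{I}$ is contained in a radical thick tensor ideal that avoids $W$ and is prime on $F$.
\end{introlem}

To find this ideal, tensor $W$ with as many members of $F$ as possible without entering $\cat{I}$, call the result $D$, and take the objects $X$ with $X \otimes D \in \cat{I}$.

In Section~\ref{sec:classification} we observe that the radical thick tensor ideals form a compact space, because each instance of their axioms involves at most three objects. This turns the ideals of the lemma into primes, and it also supplies finite subcovers and generic points. We arrive at the following statement; the space and the bijection are made explicit in Theorem~\ref{thm:classification}.

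\begin{introthm}
If the radical thick tensor ideals of a tensor extriangulated category $\cat{A}$ form a set $\Rad(\cat{A})$, then the Balmer spectrum $\Spc(\cat{A})$ is spectral, and taking supports is a bijection
\[
\Rad(\cat{A}) \longrightarrow \{\text{Thomason subsets of } \Spc(\cat{A})\}\,.
\]
\end{introthm}

Several ingredients come from earlier work. Ideals of the form $\{X \mid X \otimes D \in \cat{I}\}$ appear in the proof of \cite[Lemma~2.2]{Bal05}, and our choice of $D$ is a finite version of the classical argument that a maximal annihilator is prime. Deducing spectrality from a compact patch topology goes back to Hochster \cite{Hoc69}. Ultrafilter limits are a standard way to prove that spaces of ideals are spectral; see \cite{Fin14,Ban16,FY26}, and in particular \cite[Example~4.8]{Yu25} for the Balmer spectrum. It is also classical that separation by primes in rings follows from compactness principles; see \cite{Rav77,BE93}. Our contribution is to combine the explicit finite construction with compactness of $\Rad(\cat{A})$, so that the argument known to give spectrality gives the classification as well. Section~\ref{subsec:comparison} lists the steps this removes.

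%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Radical thick tensor ideals}
\label{sec:ideals}

We first fix terminology and then carry out the finite construction.

\subsection{Tensor extriangulated categories}

Throughout, $\cat{A} = (\cat{A},\mathbb{E},\mathfrak{s},\otimes,\unit)$ is a tensor extriangulated category; see \cite[Section~4.2]{BGLS25}, and \cite[Definition~2.12]{NP19} for extriangulated categories. Only the following parts of the definition will be needed.
\begin{enumerate}
\item[(a)] The category $\cat{A}$ is additive, and $(\otimes,\unit)$ is a symmetric monoidal structure.
\item[(b)] There is a class of sequences $X \to Y \to Z \dashrightarrow$, the \emph{extriangles}, which includes the split sequences $X \to X \oplus Z \to Z \dashrightarrow$.
\item[(c)] For each object $D$, the functor $- \otimes D$ is additive and preserves extriangles.
\end{enumerate}

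\subsection{Tensor ideals}

We identify a full subcategory with its class of objects. A \emph{thick tensor ideal} is a class $\cat{I}$, closed under isomorphisms, such that for all objects $X$ and $Y$:
\begin{enumerate}
\item $0 \in \cat{I}$, and $X \oplus Y \in \cat{I}$ implies $X \in \cat{I}$;
\item if $\cat{I}$ contains two terms of an extriangle, then it contains all three; and
\item $X \in \cat{I}$ implies $X \otimes Y \in \cat{I}$.
\end{enumerate}
It is \emph{radical} if moreover
\begin{enumerate}
\item[(4)] $X^{\otimes n} \in \cat{I}$ with $n \geq 1$ implies $X \in \cat{I}$.
\end{enumerate}
We write $\Rad(\cat{A})$ for the collection of radical thick tensor ideals. It is closed under intersections, the empty intersection being $\cat{A}$. By (1), (2) and (b), a thick tensor ideal contains $X \oplus Y$ if and only if it contains $X$ and $Y$.

We call $X$ a \emph{tensor factor} of $D$ if $D \cong X \otimes Y$ for some $Y$. Condition (3) says that if $D \notin \cat{I}$, then no tensor factor of $D$ lies in $\cat{I}$.

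A thick tensor ideal $\cat{P}$ is \emph{prime} if $\unit \notin \cat{P}$ and $X \otimes Y \notin \cat{P}$ whenever $X,Y \notin \cat{P}$. Primes satisfy (4), so they form a subcollection $\Spc(\cat{A})$ of $\Rad(\cat{A})$.

\subsection{Ideals that are prime on a finite set}

Let $F$ be a finite set of objects. An ideal $\cat{J} \in \Rad(\cat{A})$ is \emph{prime on $F$} if $X \otimes Y \notin \cat{J}$ for all $X,Y \in F \setminus \cat{J}$. Thus $\cat{J}$ is prime exactly when $\unit \notin \cat{J}$ and $\cat{J}$ is prime on every finite set.

\begin{lemma}
\label{lem:finite}
Let $\cat{I} \in \Rad(\cat{A})$, let $W \notin \cat{I}$ be an object and let $F$ be a finite set of objects. Then some $\cat{J} \in \Rad(\cat{A})$ with $\cat{I} \subseteq \cat{J}$ and $W \notin \cat{J}$ is prime on $F$.
\end{lemma}

\begin{proof}
Choose a maximal subset $G \subseteq F$ such that
\[
D := W \otimes \bigotimes_{X \in G} X \notin \cat{I}\,;
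\]
this is possible since $F$ is finite and the empty subset qualifies. Set
\[
\cat{J} := \{X \in \cat{A} \mid X \otimes D \in \cat{I}\} \supseteq \cat{I}\,.
\]
By (a) and (c), this is a thick tensor ideal. It is radical, because $X^{\otimes n} \otimes D$ is a tensor factor of $(X \otimes D)^{\otimes n}$ and $\cat{I}$ is radical.

For $X,Y \in G \cup \{W\}$, the object $X \otimes Y \otimes D$ is a tensor factor of $D^{\otimes 3}$, which lies outside $\cat{I}$ by (4). Hence $X \otimes Y \notin \cat{J}$. The case $X = Y = W$ gives $W \notin \cat{J}$. Maximality of $G$ gives $F \setminus \cat{J} \subseteq G$, so $\cat{J}$ is prime on $F$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification via compactness}
\label{sec:classification}

From now on we assume that $\Rad(\cat{A})$ is a set; the category $\cat{A}$ need not be essentially small. We use one fact from general topology: a space is quasi-compact if every ultrafilter on it \emph{converges}, that is, contains all neighbourhoods of some point.

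\subsection{The patch topology}

For a class of objects $\cat{L}$ and a finite set of objects $F$, put
\[
N_F(\cat{L}) := \{\cat{J} \in \Rad(\cat{A}) \mid \cat{J} \cap F = \cat{L} \cap F\}\,.
\]
These sets are a basis of a Hausdorff topology on $\Rad(\cat{A})$, the \emph{patch topology}. A condition on $\cat{J}$ that depends only on which of finitely many given objects lie in $\cat{J}$ defines a subset that is both open and closed. The conditions $X \in \cat{J}$ and $X \notin \cat{J}$ are of this kind, and so is being prime on a given finite set. In particular, $\Spc(\cat{A})$ is closed in $\Rad(\cat{A})$.

\begin{lemma}
\label{lem:compact}
The patch topology on $\Rad(\cat{A})$ is compact.
\end{lemma}

\begin{proof}
Let $\omega$ be an ultrafilter on $\Rad(\cat{A})$, and let $\cat{L}$ be the class of objects $X$ for which $\{\cat{J} \mid X \in \cat{J}\}$ belongs to $\omega$. As $\omega$ contains either this set or its complement, we have $N_{\{X\}}(\cat{L}) \in \omega$ for every object $X$. Taking intersections gives $N_F(\cat{L}) \in \omega$ for every finite $F$.

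If $\cat{L}$ violated closure under isomorphisms or one of (1)--(4), then a set $F$ of at most three objects would witness this. Every member of the non-empty set $N_F(\cat{L})$ would violate the same condition, which is absurd. So $\cat{L} \in \Rad(\cat{A})$, and $\omega$ converges to $\cat{L}$.
\end{proof}

\begin{proposition}
\label{prop:primes}
Every $\cat{I} \in \Rad(\cat{A})$ is the intersection of the primes containing it.
\end{proposition}

\begin{proof}
Let $W \notin \cat{I}$. For each finite set of objects $F$, the set
\[
C_F := \{\cat{J} \in \Rad(\cat{A}) \mid \cat{I} \subseteq \cat{J},\ W \notin \cat{J} \text{ and $\cat{J}$ is prime on $F$}\}
\]
is patch closed, and it is non-empty by Lemma~\ref{lem:finite}. Since $C_{F \cup F'} \subseteq C_F \cap C_{F'}$, Lemma~\ref{lem:compact} yields an ideal $\cat{P}$ lying in every $C_F$. It contains $\cat{I}$ and avoids $W$, hence also avoids $\unit$. Being prime on every finite set, it is prime.
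\end{proof}

\subsection{Classification}

For an object $X$ we write
\[
\supp(X) := \{\cat{P} \in \Spc(\cat{A}) \mid X \notin \cat{P}\}
\quad \text{and} \quad
U(X) := \Spc(\cat{A}) \setminus \supp(X)\,.
\]
The definition of a prime gives
\begin{align}
U(0) &= \Spc(\cat{A})\,, & U(X \oplus Y) &= U(X) \cap U(Y)\,, \label{eq:sum} \\
U(\unit) &= \emptyset\,, & U(X \otimes Y) &= U(X) \cup U(Y)\,. \label{eq:tensor}
\end{align}
By \eqref{eq:sum}, the sets $U(X)$ are a basis of open sets for a topology on $\Spc(\cat{A})$. The resulting space is the \emph{Balmer spectrum}. Its topology is coarser than the patch topology, and it is the one meant below unless we say `patch'.

A space is \emph{spectral} if it is quasi-compact, its quasi-compact open subsets form a basis closed under finite intersections, and each non-empty irreducible closed subset is the closure of a unique point, its \emph{generic point}. A subset is \emph{Thomason} if it is a union of closed subsets with quasi-compact complements; such subsets are called Thomason closed in \cite{BGLS25}.

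\begin{theorem}
\label{thm:classification}
Suppose that the radical thick tensor ideals of the tensor extriangulated category $\cat{A}$ form a set. Then $\Spc(\cat{A})$ is spectral, and
\[
\cat{I} \mapsto \supp(\cat{I}) := \bigcup_{X \in \cat{I}} \supp(X)
\quad \text{and} \quad
V \mapsto \cat{A}_V := \{X \in \cat{A} \mid \supp(X) \subseteq V\}
\]
are mutually inverse, inclusion-preserving bijections between $\Rad(\cat{A})$ and the set of Thomason subsets of $\Spc(\cat{A})$.
\end{theorem}

\begin{proof}
Each $U(X)$ is patch closed in $\Rad(\cat{A})$, hence patch compact by Lemma~\ref{lem:compact}, and hence quasi-compact. Conversely, a quasi-compact open set is a finite union of basic open sets, and so is of the form $U(X)$ by \eqref{eq:tensor}. Thus the quasi-compact open sets are exactly the $U(X)$, and the Thomason subsets are exactly the unions of supports of objects.

By \eqref{eq:sum}, spectrality now only requires generic points. Let $Z$ be non-empty, closed and irreducible. The non-empty sets of the form $Z \cap U(X)$ are patch closed, and by irreducibility any finitely many of them meet. By Lemma~\ref{lem:compact} they have a common point. This point lies in every non-empty open subset of $Z$, so it is generic. It is the only one, since a generic point of $Z$ contains an object $X$ if and only if $Z \cap U(X) \neq \emptyset$.

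For a Thomason subset $V$, unwinding the definition gives
\[
\cat{A}_V = \bigcap_{\cat{P} \in \Spc(\cat{A}) \setminus V} \cat{P}\,,
\]
so $\cat{A}_V \in \Rad(\cat{A})$. Moreover $\supp(\cat{A}_V) = V$, because $V$ is a union of supports. For $\cat{I} \in \Rad(\cat{A})$, the set $\supp(\cat{I})$ is Thomason and its complement consists of the primes containing $\cat{I}$. Therefore $\cat{A}_{\supp(\cat{I})} = \cat{I}$ by Proposition~\ref{prop:primes}. Both maps preserve inclusions by definition.
\end{proof}

\begin{remark}
We require primes to be proper, as in \cite[Definition~2.1]{Bal05}. This is implicit in \cite{BGLS25}, as the computations in Section~6.7 there show. The convention is necessary: otherwise $\cat{A}$ would be a point lying in no support, although the whole space is Thomason.
\end{remark}

\subsection{Comparison}
\label{subsec:comparison}

The proof in \cite[Section~6]{BGLS25}, modelled on \cite[Theorem~3.1.9]{KP17}, describes the radical ideal generated by a collection of objects, proves the infinite distributive law, and determines the compact and the prime elements of $\Rad(\cat{A})$. It then invokes Stone and Hochster duality. Krause shortens the first part by working with the distributive lattice of principal radical ideals; see \cite[Proposition~14 and Corollary~10]{Kra23}. In both versions the existence of enough primes is imported through the theorem that coherent frames are spatial \cite[II.3.4]{Joh82}. None of these steps occurs above.

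Balmer's proof is direct, and has three separate parts. Primes are obtained by applying Zorn's lemma to the ideals that avoid a multiplicative collection and are saturated with respect to it \cite[Lemma~2.2]{Bal05}. Quasi-compactness is derived from a covering criterion in terms of generated ideals \cite[Lemma~2.13 and Proposition~2.14]{Bal05}. Finally, a candidate generic point is written down and shown to be a prime thick tensor ideal \cite[Proposition~2.18]{Bal05}. Above, all three conclusions are applications of Lemma~\ref{lem:compact}. Multiplicative collections, saturation, the covering criterion and the last verification drop out, and the maximal ideal is replaced by a maximal subset of a finite set.

The ultrafilter argument of \cite[Example~4.8]{Yu25} takes limits of primes. It proves spectrality, but does not show that any prime exists, so the classification still requires a separation theorem. Taking limits in $\Rad(\cat{A})$ costs no more and admits the ideals of Lemma~\ref{lem:finite} as approximations to primes. As a result, the axiom of choice enters the whole proof only once, through the ultrafilter criterion in Lemma~\ref{lem:compact}.

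\begin{thebibliography}{BGLS25}

\bibitem[Bal05]{Bal05}
P.~Balmer, \emph{The spectrum of prime ideals in tensor triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005), 149--168.

\bibitem[Ban16]{Ban16}
A.~Banerjee, \emph{On some spectral spaces associated to tensor triangulated categories}, 2016, arXiv:1610.08231.

\bibitem[BE93]{BE93}
B.~Banaschewski and M.~Ern\'e, \emph{On Krull's separation lemma}, Order \textbf{10} (1993), 253--260.

\bibitem[BGLS25]{BGLS25}
R.~Bennett-Tennenhaus, I.~Goodbody, J.~C. Letz, and A.~Shah, \emph{Tensor extriangulated categories}, 2025, arXiv:2502.18257.

\bibitem[BKS07]{BKS07}
A.~B. Buan, H.~Krause, and {\O}.~Solberg, \emph{Support varieties: an ideal approach}, Homology Homotopy Appl. \textbf{9} (2007), 45--74.

\bibitem[Fin14]{Fin14}
C.~A. Finocchiaro, \emph{Spectral spaces and ultrafilters}, Comm. Algebra \textbf{42} (2014), 1496--1508.

\bibitem[FY26]{FY26}
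C.~A. Finocchiaro and D.~Yazdonov, \emph{Topological insights into monoids and module systems}, 2026, arXiv:2603.08103.

\bibitem[Hoc69]{Hoc69}
M.~Hochster, \emph{Prime ideal structure in commutative rings}, Trans. Amer. Math. Soc. \textbf{142} (1969), 43--60.

\bibitem[Joh82]{Joh82}
P.~T. Johnstone, \emph{Stone spaces}, Cambridge Studies in Advanced Mathematics, vol.~3, Cambridge University Press, Cambridge, 1982.

\bibitem[KP17]{KP17}
J.~Kock and W.~Pitsch, \emph{Hochster duality in derived categories and point-free reconstruction of schemes}, Trans. Amer. Math. Soc. \textbf{369} (2017), 223--261.

\bibitem[Kra23]{Kra23}
H.~Krause, \emph{An analogue of Stone duality via support}, 2023, arXiv:2307.12391.

\bibitem[NP19]{NP19}
H.~Nakaoka and Y.~Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{60} (2019), 117--193.

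\bibitem[Rav77]{Rav77}
Y.~Rav, \emph{Variants of Rado's selection lemma and their applications}, Math. Nachr. \textbf{79} (1977), 145--165.

\bibitem[Ste26]{Ste26}
G.~Stevenson, \emph{Some notes on tensor triangular geometry}, 2026, arXiv:2602.08480.

\bibitem[Yu25]{Yu25}
X.~Yu, \emph{Some topological aspects of a general spectra construction of Matsui and Takahashi}, 2025, arXiv:2502.18784.

\end{thebibliography}

\end{document}
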